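\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Multipolar inverse-square potentials]{A short proof of the resolvent
estimate for multipolar inverse-square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Duyckaerts' high-frequency bound for the cutoff
resolvent of $-\Delta+V$ on $\RR^d$, $d\geq 2$, where $V$ has finitely many
inverse-square poles. At the scale of the wavelength the poles are short-range
scatterers lying far apart. One integration by parts handles each of them, and
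a Neumann series puts them together. The proof also removes two hypotheses of
the original theorem: radial symmetry near the poles and the bound on
$\nabla V$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and let
\[
P=-\Delta+V,\qquad R(z)=(P-z)^{-1},\quad z\notin\RR,
\]
be a Schr\"odinger operator on $\RR^d$ with real potential, and its resolvent.
If $V$ is bounded and compactly supported, the cutoff resolvent
$\chi R(\lambda\pm i\eps)\chi$ has norm $O(\lambda^{-1/2})$ as
$\lambda\to+\infty$, because $V$ is then a small perturbation of the Laplacian
at high frequency. This reasoning breaks down when there is a finite set of
poles
\[
\PPP=\{p_1,\dots,p_N\}\subset\RR^d
\]
near which $V$ has size $|x-p_j|^{-2}$. Such a singularity scales like the
Laplacian, so it is equally strong at all frequencies. The bound can even fail
for a singularity that is larger by a logarithmic factor \cite{CEx}.

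For one pole, uniform resolvent estimates were obtained by Burq, Planchon,
Stalker and Tahvildar-Zadeh \cite{BPST}, and by Bouclet and Mizutani
\cite{BM}, under a condition on the radial derivative of $V$. With several
poles, waves can bounce from one pole to another. Duyckaerts
\cite[Th\'eor\`eme 1]{D} showed that the bound survives, assuming that $V$ is
compactly supported and bounded away from the poles, and that near each $p_j$
it is a function of $|x-p_j|$ satisfying
\[
\frac{a}{|x-p_j|^2}\leq V(x)\leq\frac{C}{|x-p_j|^2},\qquad
|\nabla V(x)|\leq\frac{C}{|x-p_j|^3},\qquad a>-\Big(\frac d2-1\Big)^2 .
\]
When $N=1$ he does not need the gradient bound. We prove the following
statement, which contains both cases. Its hypotheses, given in
Section~\ref{sec.def}, concern only the size of $V$.

\begin{theo}\label{theo1}
Assume \eqref{H1} and \eqref{H2}, and let $\chi\in C_0^\infty(\RR^d)$. There
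are $\lambda_0>0$ and $C>0$ such that
\[
\|\chi R(\lambda\pm i\eps)\chi\|_{L^2\to L^2}\leq\frac{C}{\sqrt\lambda}
\qquad\text{for all }\lambda>\lambda_0,\ \eps>0 .
\]
\end{theo}

The proof in \cite{D} follows Burq \cite{Bu} and argues by contradiction with
a semiclassical measure. Separate analyses of the low and the high spherical
harmonics show that the measure does not charge the poles. A balance of
momentum at an extreme point of the convex hull of its support then eliminates
the segments between poles. Radial symmetry and the gradient bound are used in
these steps. They are described in \cite{D} as apparently technical, and to
our knowledge they have not been removed before. Related estimates have since
been proved by microlocal methods for cone points (Baskin and Wunsch
\cite{BW}, Hintz \cite{Hi}) and for Aharonov--Bohm poles (Yang \cite{Y}).

We dilate space by $\sqrt\lambda$ instead. The energy becomes $1$, the bounds
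on $V$ do not change, and the poles move to mutual distances of order
$\sqrt\lambda$. At a fixed energy, a tail $O(|x|^{-2})$ is of short range and
can be treated without differentiating it. A wave leaving one pole reaches the
others with amplitude $O(\lambda^{-(d-1)/4})$, so the series of successive
scatterings converges. The argument is direct, is the same for all $d\geq2$
and $N\geq1$, and uses neither microlocal analysis nor spherical harmonics.
Apart from basic facts on Sobolev spaces and quadratic forms, we quote only
Hardy's inequality and the decay of the free Green function.

The individual tools are known. The bound for the free resolvent between two
balls is due to Agmon and H\"ormander \cite{AH}. For one pole we use the
spherical energy of Kato \cite{K}, in the Carleman form developed by Cardoso
and Vodev \cite{CV} and Datchev \cite{Da}. Versions with a subcritical
singularity at the origin are due to Obovu \cite{O} and Shapiro \cite{S}. As
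in \cite{O}, we multiply the energy by a factor that is quadratic at the
origin, and our Carleman weight is a bounded version of the power weight in
\cite[\S14.7]{Ho}. The linear system that couples the poles is the multiple
scattering system going back to Foldy \cite{F}; see \cite{KS} for the
decoupling of distant potentials. A fixed-energy scattering problem at the
scale of the wavelength also appears in \cite{Hi}. Our contribution is to
combine these ideas, through a one-pole estimate that is uniform over a class
of rough potentials stable under the dilation.

Section~\ref{sec.def} defines $P$, Section~\ref{sec.proof} proves
Theorem~\ref{theo1}, and Section~\ref{sec.var} records a version with weights
in place of cutoffs.

\section{Definitions and hypotheses}\label{sec.def}

We write $\|\cdot\|$ for the norm of $L^2(\RR^d)$ and for the corresponding
operator norm. Let
\[
\rho(x)=\min_j|x-p_j|,\qquad \kappa=\Big(\frac d2-1\Big)^2 .
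\]
We assume that $V$ is real and measurable, and that for some $M>0$, $l>0$ and
$a>-\kappa$,
\begin{align}
|V|&\leq M\rho^{-2}&&\text{on }\RR^d\setminus\PPP,\label{H1}\\
V&\geq a\rho^{-2}&&\text{on }\{0<\rho<l\}.\label{H2}
\end{align}
We always take $l$ small enough for the open balls $B(p_j,l)$ to be disjoint.
The potentials of \cite{D} satisfy these conditions: near the poles they are
assumed, and on the rest of the support of $V$ both $V$ and $\rho$ are
bounded. As in \cite{D}, the operator is defined by the form
\[
Q(u)=\int|\nabla u|^2+V|u|^2\,dx,\qquad
D(Q)=\{u\in H^1(\RR^d):\ u/\rho\in L^2\}.
\]

\begin{lem}\label{lem.Hardy}
There are $c\in(0,1)$ and $C_0>0$, depending only on $d,a,M$, such that
\[
c\big(\|\nabla u\|^2+\|u/\rho\|^2\big)\leq Q(u)+C_0\,l^{-2}\|u\|^2,
\qquad u\in D(Q).
\]
\end{lem}

\begin{proof}
Let $\alpha=\frac\pi2\min(\rho/l,1)$. Hardy's inequality
$\kappa\|v/|x|\|^2\leq\|\nabla v\|^2$, which is trivial for $d=2$, applies to
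$u\cos\alpha$ in each ball $B(p_j,l)$. It gives
\[
\kappa\|\rho^{-1}u\cos\alpha\|^2
\leq\|\nabla(u\cos\alpha)\|^2+\|\nabla(u\sin\alpha)\|^2
=\|\nabla u\|^2+\|u\nabla\alpha\|^2 .
\]
Both $|\nabla\alpha|$ and $\rho^{-1}\sin\alpha$ are at most $\pi/(2l)$, so
$\kappa\|u/\rho\|^2\leq\|\nabla u\|^2+Cl^{-2}\|u\|^2$. Moreover
$V\geq a\rho^{-2}-(M+|a|)l^{-2}$ on $\RR^d\setminus\PPP$. It remains to choose
$c$ so small that $(1-c)\kappa+a\geq c$.
\end{proof}

By the lemma and \eqref{H1}, $Q$ is closed and bounded below. Let $P$ be the
associated self-adjoint operator. Cutting off near the poles and near infinity
and then mollifying, one sees that $C_0^\infty(\RR^d\setminus\PPP)$ is dense
in $D(Q)$. Hence $P$ is the Friedrichs extension, and
\begin{equation}\label{domain}
D(P)=\{u\in D(Q):\ -\Delta u+Vu\in L^2\},\qquad Pu=-\Delta u+Vu,
\end{equation}
where $-\Delta u+Vu$ is computed as a distribution on $\RR^d\setminus\PPP$. In
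particular, elements of $D(P)$ are $H^2$ away from the poles.

\section{Proof of Theorem \ref{theo1}}\label{sec.proof}

\subsection{Reduction to energy one}\label{sub.scale}

We shall prove the following estimate for well separated poles.

\begin{prop}\label{prop.main}
There are $\Lambda\geq2$ and $C>0$, depending only on $d,N,a,M$, with the
following property. Assume \eqref{H1} and \eqref{H2} with $l=1$, and
$|p_j-p_k|\geq\Lambda$ for $j\neq k$. Then for all $\eps>0$ and all balls
$B,B'$ of radii $t,t'\geq1$,
\[
\|\one_B\,R(1+i\eps)\,\one_{B'}\|\leq C\sqrt{tt'} .
\]
\end{prop}

To deduce Theorem~\ref{theo1}, let $\lambda\geq(\Lambda/l)^2$ and
$h=\lambda^{-1/2}$. The unitary map $u\mapsto h^{d/2}u(h\,\cdot)$ transforms
$P$ into $\lambda\big(-\Delta+h^2V(h\,\cdot)\big)$. The potential
$h^2V(h\,\cdot)$, whose poles are the points $p_j/h$, satisfies the hypotheses
of the proposition with the same $a$ and $M$. Radii of balls are divided by
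$h$. Therefore
\begin{equation}\label{balls}
\|\one_B\,R(\lambda+i\eps)\,\one_{B'}\|
\leq\frac C\lambda\,\frac{\sqrt{tt'}}{h}=C\sqrt{\frac{tt'}{\lambda}},
\qquad t,t'\geq\lambda^{-1/2}.
\end{equation}
Taking adjoints gives the same bound at $\lambda-i\eps$. The theorem follows
on choosing $B=B'$ to contain the support of $\chi$.

The proposition is clear for $\eps>1$, since $\|R(1+i\eps)\|\leq1/\eps$. For
the rest of this section,
\[
l=1,\qquad z=1+i\eps,\qquad 0<\eps\leq1,
\]
and $C$ denotes constants depending only on $d,N,a,M$. We use the weights
\[
\sigma_p(x)=(1+|x-p|^2)^{-1/2},\qquad\text{which satisfy }
|\nabla\sigma_p|\leq\sigma_p .
\]

\subsection{The free resolvent}

Let $R_0=(-\Delta-z)^{-1}$.

\begin{lem}\label{lem.free}
For all $p\in\RR^d$ and all balls $B,B'$ of radii $t,t'\geq1$,
\begin{gather}
\|R_0\|_{L^2(B')\to H^1(B)}\leq C\sqrt{tt'},\label{free1}\\
\|\one_BR_0\,\sigma_p\|\leq C\sqrt t,\qquad
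\|\sigma_pR_0\one_{B'}\|_{L^2\to H^1}\leq C\sqrt{t'}.\label{free2}
\end{gather}
Furthermore, uniformly in $\eps$,
\begin{equation}\label{free3}
\|\sigma_pR_0\,\sigma_{p'}\|_{L^2\to H^1}\longrightarrow0
\quad\text{as }|p-p'|\to\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $u=R_0f$ with $f$ supported in $B'$. After a Fourier transform in
$x_2,\dots,x_d$,
\[
\hat u(x_1,\xi)=\frac{i}{2\mu}\int e^{i\mu|x_1-s|}\hat f(s,\xi)\,ds,
\qquad \mu^2=z-|\xi|^2,\quad\Im\mu>0 .
\]
Thus $|\partial_1\hat u(x_1,\xi)|\leq\frac12\int|\hat f(s,\xi)|\,ds$. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
$\|\partial_1u(x_1,\cdot)\|_{L^2(\RR^{d-1})}^2\leq t'\|f\|^2$ for every $x_1$.
Integrating in $x_1$, and treating the other coordinates in the same way, we
get
\[
X:=\|\nabla u\|_{L^2(2B)}\leq C\sqrt{tt'}\,\|f\|,
\]
where $2B$ is the concentric ball of radius $2t$. Take $0\leq\zeta\leq1$, equal
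to $1$ on $B$ and to $0$ outside $2B$, with $|\nabla\zeta|\leq1$. Pairing
$zu=-\Delta u-f$ with $\zeta^2u$ gives
$\|\zeta u\|^2\leq X^2+(2X+\|f\|)\|\zeta u\|$, and \eqref{free1} follows.

On the shell $\{2^n\leq1+|x-p|<2^{n+1}\}$, $n\geq0$, we have
$\sigma_p\leq C2^{-n}$. Summing \eqref{free1} over these shells gives
\eqref{free2}. In the same way, the norm in \eqref{free3} is at most
\[
C\sum_{n,n'\geq0}2^{-n-n'}\,
\|R_0\|_{L^2(B(p',2^{n'+1}))\to H^1(B(p,2^{n+1}))}.
\]
By \eqref{free1} the terms are bounded by $C2^{-(n+n')/2}$, so it suffices
that each of them tend to $0$ uniformly in $\eps$. Now $R_0$ is convolution
with
\[
G(x)=\frac i4\Big(\frac{\sqrt z}{2\pi|x|}\Big)^{\nu}
H^{(1)}_{\nu}\big(\sqrt z\,|x|\big),\qquad\nu=\frac d2-1 .
\]
The Hankel function $H_\nu^{(1)}(s)$ and its derivative are $O(|s|^{-1/2})$ for
$|s|\geq1$ and $0\leq\arg s\leq\pi/2$ \cite[\S10.17]{NIST}. Hence
$|G(x)|+|\nabla G(x)|\leq C|x|^{-(d-1)/2}$ for $|x|\geq1$. As $d\geq2$, this
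proves \eqref{free3}.
\end{proof}

\subsection{A single pole}

\begin{lem}\label{lem.one}
If $\PPP=\{p\}$, then $\|\sigma_pR(z)\sigma_p\|_{L^2\to H^1}\leq C$.
\end{lem}

\begin{proof}
We may take $p=0$. Write $\sigma=\sigma_0$ and $x=r\theta$, with $r=|x|$. For
$f\in\sigma L^2$, put
\[
u=R(z)f,\qquad U=|\nabla u|+\frac{|u|}{r},\qquad
A=\|\sigma u\|,\qquad F=\|f/\sigma\| .
\]
We must show that $A+\|\sigma\nabla u\|\leq CF$. This will come from adding
two inequalities. The first bounds $u$ on a small ball by $u$ on a surrounding
annulus. The second bounds $u$ outside the ball by $u$ inside it, with a very
small constant on that annulus.

\smallskip
\emph{Step 1: energy inequalities.}
The imaginary part of $(f,u)_{L^2}$ gives $\eps\|u\|^2\leq AF$. For a Lipschitz
function $0\leq\zeta\leq1$ we have
$Q(\zeta u)=\Re Q(u,\zeta^2u)+\|u\nabla\zeta\|^2$. By Lemma~\ref{lem.Hardy},
\begin{equation}\label{energy}
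c\big(\|\nabla(\zeta u)\|^2+\|\zeta u/r\|^2\big)
\leq(C_0+1)\|\zeta u\|^2+\|u\nabla\zeta\|^2+AF .
\end{equation}
The choices $\zeta=1$ and $\zeta=\sigma$ yield
\begin{equation}\label{apriori}
\eps\big(\|u\|^2+\|U\|^2\big)\leq CAF,\qquad \|\sigma U\|\leq C(A+F).
\end{equation}
Define $\delta\in(0,1/3)$ by $c/(3\delta)^2=C_0+2$. Take $\zeta=1$ for
$r\leq2\delta$ and $\zeta=0$ for $r\geq3\delta$, with
$|\nabla\zeta|\leq1/\delta$. The left side of \eqref{energy} is then at least
$(C_0+2)\|\zeta u\|^2$, so
\begin{equation}\label{inside}
\int_{r<\delta}|u|^2\,dx-\delta^{-2}\int_{2\delta<r<3\delta}|u|^2\,dx\leq AF .
\end{equation}

\smallskip
\emph{Step 2: a Carleman inequality.}
Let $\tau\geq2$ be a large parameter; constants $C_\tau$ may also depend on
it. Set
\[
m(r)=\frac{r}{1+r/\tau^3},\qquad \Psi=\tau(\tau+1)(m')^2-\tau mm'',
\]
where primes denote derivatives in $r$. Direct computation shows that
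\[
m\leq\min(r,\tau^3),\qquad m'=\frac{m^2}{r^2},\qquad
0\leq-m''\leq\frac{2}{\tau^3},\qquad 0\leq mm'''\leq\frac{2m'}{\tau^3}.
\]
Consequently
\begin{equation}\label{Psi}
|\Psi'|=\big|(2\tau^2+\tau)m'm''-\tau mm'''\big|\leq\frac{8m'}{\tau}
\leq mm'+\frac{16}{\tau^2}\,\frac{m'}{m}.
\end{equation}

Regard $y=m^\tau r^{(d-1)/2}u$ and $g=m^\tau r^{(d-1)/2}f$ as functions of $r$
with values in $L^2(S^{d-1})$, whose norm and inner product we write
$|\cdot|_S$ and $(\cdot,\cdot)_S$. The equation $(P-z)u=f$ becomes
\[
m^2y''+m'\Delta_\theta y+(m^2+\Psi)y
=2\tau mm'y'+m^2\big((W-i\eps)y-g\big),
\]
where $W=V+(d-1)(d-3)/(4r^2)$. By \eqref{H1}, $m^2|W|\leq M_1m'$ with
$M_1=M+d^2$. Consider the energy
\[
E(r)=m^2|y'|_S^2+(m^2+\Psi)|y|_S^2-m'|\nabla_\theta y|_S^2 .
\]
Since $u$ is $H^2$ away from $0$, $E$ is locally absolutely continuous on
$(0,\infty)$, and the equation gives
\begin{align*}
E'={}&(4\tau+2)mm'|y'|_S^2+(2mm'+\Psi')|y|_S^2-m''|\nabla_\theta y|_S^2\\
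&+2m^2\Re\big((W-i\eps)y-g,\,y'\big)_S .
\end{align*}
The term containing $W$ is bounded in absolute value by
\[
2M_1m'|y|_S|y'|_S\leq4\tau mm'|y'|_S^2
+\frac{M_1^2}{4\tau}\,\frac{m'}{m}\,|y|_S^2 .
\]
Suppose that $16/\tau^2+M_1^2/(4\tau)\leq\delta^2/4$. Using \eqref{Psi} and
$m''\leq0$, we obtain
\begin{equation}\label{Eprime}
E'\geq\frac{m'}{m}\Big(m^2-\frac{\delta^2}{4}\Big)|y|_S^2
-2m^2\big(\eps|y|_S+|g|_S\big)|y'|_S .
\end{equation}

We integrate this inequality. Pointwise,
$|y'|+(|y|+|\nabla_\theta y|)/r\leq C_\tau r^{(d-1)/2}U$ and
$0\leq\Psi\leq C_\tau m^2/r^2$. Hence
\[
|E(r)|\leq C_\tau\,m^2\int_{|x|=r}\big(|u|^2+U^2\big).
\]
As $u,U\in L^2$ and $m^2\leq\tau^3r$, the function $E(r)/r$ is integrable on
$(0,\infty)$. So $E$ tends to $0$ along some sequence $r\to0$ and along some
sequence $r\to\infty$, and there are no boundary terms. With \eqref{apriori},
we conclude that
\begin{equation}\label{outside}
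\int\omega|u|^2\,dx\leq C_\tau\big(\eps\|u\|\,\|U\|+F\|\sigma U\|\big)
\leq C_\tau F(A+F),
\end{equation}
where $\omega=m^{2\tau-1}m'\,(m^2-\delta^2/4)$.

\smallskip
\emph{Step 3: adding the two inequalities.}
The function $m$ is increasing and $m'\geq\sigma^2/2$. For $r\leq1$ we also
have $3r/4\leq m\leq r$ and $1/2\leq m'\leq1$. Therefore
\[
\omega\geq
\begin{cases}
-\delta^{2\tau+1}&\text{if } r<\delta,\\
\sigma^2/C_\tau&\text{if } r\geq\delta,\\
(3/2)^{2\tau-1}\,\delta^{2\tau+1}&\text{if } 2\delta<r<3\delta .
\end{cases}
\]
Fix $\tau$, depending only on $d,a,M$, so large that \eqref{Eprime} holds and
$(3/2)^{2\tau-1}\geq3\delta^{-2}$. Add $2\delta^{2\tau+1}$ times
\eqref{inside} to \eqref{outside}. The coefficient of $|u|^2$ on the left is
then at least $\sigma^2/C$ everywhere, so $A^2\leq CF(A+F)$. Thus $A\leq CF$,
and \eqref{apriori} gives $\|\sigma\nabla u\|\leq CF$.
\end{proof}

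\subsection{Several poles: end of the proof}

We now prove Proposition~\ref{prop.main}. Partition $\RR^d$ into measurable
sets $\Omega_1,\dots,\Omega_N$ such that $\rho(x)=|x-p_j|$ on $\Omega_j$. Then
$B(p_j,1)\subset\Omega_j$, and $V_j=\one_{\Omega_j}V$ satisfies \eqref{H1} and
\eqref{H2} with the single pole $p_j$. For $1\leq j\leq N$, set
\[
R_j=(-\Delta+V_j-z)^{-1},\qquad \|\phi\|_j=\|\phi/\sigma_{p_j}\| .
\]
Fix $\eta\in C_0^\infty(B(0,1))$, equal to $1$ near $0$, with $0\leq\eta\leq1$.
Let
\[
\eta_j=\eta(\cdot-p_j),\qquad K_j=[\Delta,\eta_j]+(1-\eta_j)V_j .
\]
The coefficients of the first-order operator $K_j$ vanish outside $\Omega_j$.
Since $|(1-\eta_j)V_j|\leq C\sigma_{p_j}^2$, we have
\begin{equation}\label{K}
\|[\Delta,\eta_j]v\|_j+\|(1-\eta_j)V_jv\|_j\leq C\|\sigma_{p_j}v\|_{H^1}.
\end{equation}

Away from its pole, $R_j\phi$ is a free wave. Indeed,
$(1-\eta_j)R_j\phi\in H^2$, and applying $-\Delta-z$ to it shows that
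\[
R_j\phi=\eta_jR_j\phi+R_0\tilde\phi,\qquad
\tilde\phi=(1-\eta_j)\phi+\big([\Delta,\eta_j]-(1-\eta_j)V_j\big)R_j\phi .
\]
By Lemma~\ref{lem.one} and \eqref{K},
$\|\eta_jR_j\phi\|+\|\tilde\phi\|_j\leq C\|\phi\|_j$. So \eqref{free2} gives
\begin{equation}\label{Rj}
\|\one_BR_j\phi\|\leq C\sqrt t\,\|\phi\|_j .
\end{equation}
For $k\neq j$ we have $K_k\eta_j=0$, hence $K_kR_j\phi=K_kR_0\tilde\phi$. By
\eqref{K} and \eqref{free3}, we can fix $\Lambda$ so large that
\begin{equation}\label{small}
\|K_kR_j\phi\|_k\leq\frac{1}{2N}\|\phi\|_j,\qquad 1\leq j,k\leq N,\quad j\neq k.
\end{equation}

Let $f\in L^2$ be supported in $B'$. We look for sources
$\phi_1,\dots,\phi_N$ such that
\begin{equation}\label{system}
\phi_k+\sum_{1\leq j\leq N,\ j\neq k}K_kR_j\phi_j=\eta_kf-K_kR_0f,
\qquad k=1,\dots,N .
\end{equation}
By \eqref{K} and \eqref{free2},
$\|\eta_kf-K_kR_0f\|_k\leq C\sqrt{t'}\,\|f\|$. By \eqref{small}, the
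off-diagonal part of the system has norm at most $1/2$ for the norm
$\sum_k\|\phi_k\|_k$. The Neumann series therefore gives a solution with
\begin{equation}\label{phi}
\sum_{k=1}^N\|\phi_k\|_k\leq C\sqrt{t'}\,\|f\| .
\end{equation}
Equation \eqref{system} also shows that $\phi_k$ vanishes outside $\Omega_k$.

Put $\phi_0=f$ and $V_0=0$, and define
\[
u=\sum_{j=0}^NJ_jR_j\phi_j,\qquad J_j=1-\sum_{k\neq j}\eta_k ,
\]
where $k$ always runs over $1,\dots,N$. The function $J_j$ vanishes near each
$p_k$ with $k\neq j$, and $J_j(V-V_j)=\sum_{k\neq j}(1-\eta_k)V_k$. By
\eqref{domain}, $J_jR_j\phi_j$ belongs to $D(P)$, and
\[
(P-z)J_jR_j\phi_j=J_j\phi_j+\sum_{k\neq j}K_kR_j\phi_j,\qquad 0\leq j\leq N .
\]
Sum over $j$. Since $J_j\phi_j=\phi_j$ for $j\geq1$, \eqref{system} gives
\[
(P-z)u=J_0f+\sum_k\eta_kf=f .
\]
Thus $u=R(z)f$. Finally, by \eqref{free1}, \eqref{Rj} and \eqref{phi},
\[
\|\one_Bu\|\leq\|\one_BR_0f\|+\sum_{j=1}^N\|\one_BR_j\phi_j\|
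\leq C\sqrt{tt'}\,\|f\| .
\]
This proves Proposition~\ref{prop.main}, and with it Theorem~\ref{theo1}.
\qed

\section{A weighted variant of Theorem \ref{theo1}}\label{sec.var}

Because \eqref{balls} keeps track of the radii, the cutoffs can be replaced by
the usual weights $\langle x\rangle^{-s}=(1+|x|^2)^{-s/2}$.

\begin{theo}\label{theo2}
Assume \eqref{H1} and \eqref{H2}, and let $s>1/2$. For
$\lambda\geq\max(1,\Lambda^2/l^2)$ and $\eps>0$,
\[
\|\langle x\rangle^{-s}R(\lambda\pm i\eps)\langle x\rangle^{-s}\|
\leq\frac{C}{\sqrt\lambda},
\]
where $C$ depends only on $d,N,a,M,s$.
\end{theo}

\begin{proof}
Split both weights along the shells $\{2^n\leq1+|x|<2^{n+1}\}$. By
\eqref{balls} and its adjoint, the norm is at most
$C\lambda^{-1/2}\sum_{n,n'\geq0}2^{(1/2-s)(n+n')}$.
\end{proof}

\begin{rem}
Th\'eor\`eme 2 of \cite{D} allows an additional term $b_j(\theta)/r^2$, in
polar coordinates around $p_j$, with $b_j\geq0$ bounded, and Lipschitz if
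$N\geq2$. These potentials satisfy \eqref{H1} and \eqref{H2}, so that result is
also contained in Theorem~\ref{theo1}.
\end{rem}

\end{document}
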